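\documentclass{amsart}
\usepackage{amssymb,amsmath}

\title[Entry permutations and asymptotic freeness]{A short proof of asymptotic freeness for entry permutations of a Gaussian random matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fj}{\mathfrak{j}}

\begin{document}

\begin{abstract}
We give a short elementary proof of Popa's theorem that suitable entry permutations of one Gaussian random matrix produce an asymptotically free family of semicircular and circular variables. Each pairing in the Wick expansion is examined only at the first position where one of its blocks closes, so crossings need no separate analysis.
\end{abstract}

\maketitle

\section{Introduction}

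Rearranging the entries of a random matrix can make it asymptotically free from the original. Mingo and Popa \cite{mingo-popa} proved this for the transpose of a unitarily invariant matrix. For Gaussian matrices, Popa \cite[Theorem 3.2]{popa} found two counting conditions under which a whole family of entry permutations has this effect. His conditions cover the partial transpose and the mixing map of quantum physics. This note gives a simpler proof of his theorem.

The longest part of the argument in \cite{popa} shows that crossing pairings are negligible. A crossing is selected, the blocks are enumerated in an order adapted to it, and the projections of the set of contributing indices are estimated one after another. A form of this count in terms of exponents attached to subsets is recalled in \cite{pst}. Schenker and Schulz-Baldes \cite{ssb} had solved a similar problem for Hermitian matrices with correlated entries, by deleting all blocks of neighbours and then starting a new count from a shortest remaining block. Au \cite{au} treats symmetric permutations of Wigner matrices through traffic distributions. For general Gaussian matrices, crossings can be controlled by the matrix inequalities of Bandeira, Boedihardjo and van Handel \cite{bbvh}; see also \cite{jlnp}.

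We never look for a crossing. We read a pairing from left to right and stop as soon as a block closes. If this block is not the one opened last, then an index that should have been free is already determined, and the contribution is at most $1/N$. Otherwise the block consists of two neighbours, and either the hypothesis of the theorem applies directly or the block can be deleted. This one induction takes the place of Lemmas 2.3, 2.4, 2.5 and 3.1 of \cite{popa} and of the induction in the proof of the theorem there.

The remaining ingredients are known. The Wick expansion is the one in \cite{popa}, counting free indices from left to right is standard (see \cite{ssb}, \cite{bose-sen}), and blocks of neighbours are handled as in \cite[Lemmas 2.4 and 2.5]{popa} and \cite[Lemma 1]{ssb}. The only results we use without proof are Wick's formula and the formula for the moments of a free semicircular and circular family.

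Section 2 fixes the notation and proves the counting lemma. Section 3 deduces the theorem, with an explicit error bound, and gives an application. Section 4, which the proof does not use, shows that the same induction yields a condition that is both necessary and sufficient.

\section{Preliminaries}

We write $[N]=\{1,\dots,N\}$, $\tr$ for the normalized trace, and $\mathcal{S}([N]^2)$ for the group of permutations of $[N]\times[N]$. Let $t(x,y)=(y,x)$. For $\sigma\in\mathcal{S}([N]^2)$ put $\sigma^*=t\circ\sigma\circ t$, and call $\sigma$ \emph{symmetric} if $\sigma^*=\sigma$. As in \cite{popa}, let
\[
\fj(\sigma:\tau)=\#\{(x,y,z)\in[N]^3:\ \sigma(x,y)=\tau^*(z,y)\}.
\]

A \emph{Gaussian random matrix} $G=G_N=[g_{x,y}]$ is an $N\times N$ GUE matrix with entries of variance $1/N$. That is, $G$ is Hermitian, its entries are centered and jointly Gaussian, and $E(g_eg_f)$ equals $1/N$ if $e=t(f)$ and $0$ otherwise. The matrix $G^\sigma$ has entries $[G^\sigma]_{x,y}=g_{\sigma(x,y)}$. In particular $(G^\sigma)^*=G^{\sigma^*}$.

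Throughout this section $N$ is fixed, $\Lambda$ is a finite alphabet with an involution $a\mapsto a^*$, and $(\sigma_a)_{a\in\Lambda}$ are elements of $\mathcal{S}([N]^2)$ with $\sigma_{a^*}=\sigma_a^*$. Set
\[
\varepsilon_N=\max\Big(\{N^{-1}\}\cup\{N^{-2}\,\fj(\sigma_a:\sigma_b):\ a,b\in\Lambda,\ b\neq a^*\}\Big).
\]

Let $P_2(m)$ be the set of partitions of $[m]$ into blocks of size two, and let $\pi(k)$ denote the partner of $k$ in $\pi\in P_2(m)$. A pairing is \emph{noncrossing} if there are no $p<k<\pi(p)<\pi(k)$. For a word $w=a_1\cdots a_m$ over $\Lambda$, let $NC_2^w$ be the set of noncrossing $\pi\in P_2(m)$ such that $a_{\pi(k)}=a_k^*$ for all $k$.

A \emph{walk} is a sequence $(i_0,\dots,i_m)$ in $[N]$ with $i_m=i_0$, and its $k$-th \emph{step} is the couple $(i_{k-1},i_k)$. The walk is \emph{compatible} with $(\pi,w)$ if
\begin{equation}\label{eq:match}
\sigma_{a_k}(i_{k-1},i_k)=\sigma_{a_l}^*(i_l,i_{l-1})
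\end{equation}
for every block $\{k,l\}$ of $\pi$. This relation is symmetric in $k$ and $l$, as one sees by applying $t$. The expected product of the entries $[G^{\sigma_{a_k}}]_{i_{k-1},i_k}$ and $[G^{\sigma_{a_l}}]_{i_{l-1},i_l}$ is $1/N$ when \eqref{eq:match} holds, and $0$ otherwise.

Wick's formula \cite[Theorem 1.28]{janson} states that centered jointly Gaussian variables satisfy $E(\xi_1\cdots\xi_m)=\sum_{\pi\in P_2(m)}\prod_{\{k,l\}\in\pi}E(\xi_k\xi_l)$. Expanding the trace, we get
\begin{equation}\label{eq:wick}
E\circ\tr\big(G^{\sigma_{a_1}}\cdots G^{\sigma_{a_m}}\big)=\sum_{\pi\in P_2(m)}\cV(\pi,w),
\end{equation}
where $\cV(\pi,w)$ is $N^{-m/2-1}$ times the number of walks compatible with $(\pi,w)$.

\begin{lemma}\label{lem:main}
If $\pi\in NC_2^w$, then $\cV(\pi,w)=1$. For every other $\pi\in P_2(m)$ we have $0\le\cV(\pi,w)\le\varepsilon_N$.
\end{lemma}

\begin{proof}
We use induction on the even number $m$. For $m=0$ there are $N$ walks $(i_0)$, and the empty pairing has $\cV=1$.

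Let $m\geq 2$. Say that step $l$ \emph{opens} if $l<\pi(l)$, and \emph{closes} otherwise. Since the $\sigma_a$ are bijections, \eqref{eq:match} shows that
\begin{center}
\emph{in a compatible walk, both endpoints of a step are determined by its partner step.}
\end{center}
Let $k+1$ be the first closing step, so that steps $1,\dots,k$ open. Given $(i_0,\dots,i_{k+1})$, choose the remaining indices from left to right. Each of the $m/2-k$ remaining opening steps allows at most $N$ choices, and each closing step allows at most one. Hence
\begin{equation}\label{eq:start}
\cV(\pi,w)\le N^{-k-1}s,
\end{equation}
where $s$ is the number of initial segments $(i_0,\dots,i_{k+1})$ of compatible walks. Let $p=\pi(k+1)$, so that $p\le k$.

\smallskip
\noindent\emph{Case 1: $p<k$.}
Here $p<k<k+1<\pi(k)$, so $\pi\notin NC_2^w$. The indices $i_0,\dots,i_{k-1}$ contain step $p$, and therefore determine its partner step $(i_k,i_{k+1})$. Thus $s\le N^k$, and \eqref{eq:start} gives $\cV(\pi,w)\le N^{-1}$.

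\smallskip
\noindent\emph{Case 2: $p=k$ and $a_{k+1}\ne a_k^*$.}
Again $\pi\notin NC_2^w$. By \eqref{eq:match}, the triple $(i_{k-1},i_k,i_{k+1})$ is one of those counted by $\fj(\sigma_{a_k}:\sigma_{a_{k+1}})$. Thus $s\le N^{k-1}\cdot N^2\varepsilon_N$, and \eqref{eq:start} gives $\cV(\pi,w)\le\varepsilon_N$.

\smallskip
\noindent\emph{Case 3: $p=k$ and $a_{k+1}=a_k^*$.}
For the block $\{k,k+1\}$, relation \eqref{eq:match} reads $\sigma_{a_k}(i_{k-1},i_k)=\sigma_{a_k}(i_{k+1},i_k)$. It says exactly that $i_{k+1}=i_{k-1}$, with $i_k$ arbitrary. Let $(\pi',w')$ be obtained by deleting this block and its two letters. Erasing $i_k$ and $i_{k+1}$ is then an $N$-to-one map from the walks compatible with $(\pi,w)$ onto those compatible with $(\pi',w')$. Hence $\cV(\pi,w)=\cV(\pi',w')$. The deleted block crosses no other, so $\pi\in NC_2^w$ if and only if $\pi'\in NC_2^{w'}$, and the induction hypothesis applies.
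\end{proof}

\section{Main results}

The following is \cite[Theorem 3.2]{popa}.\footnote{Statement numbers refer to the arXiv version. We have corrected two misprints in it: the variance of the entries is $1/N$, as in the computations there, and the range in (i) includes $M_1+M_2$.}

\begin{thm}\label{thm:main}
Let $M=M_1+M_2$. For each $N$, let $G_N$ be an $N\times N$ Gaussian random matrix and let $\mu_{1,N},\dots,\mu_{M,N}\in\mathcal{S}([N]^2)$. Omitting the index $N$, assume that
\begin{itemize}
\item[(i)] $\mu_a$ is symmetric for $a\le M_1$, and $\fj(\mu_a:\mu_a)=o(N^2)$ for $M_1<a\le M$;
\item[(ii)] for $a\ne b$, the number of $(x,y,z)\in[N]^3$ such that
\[
\mu_a(x,y)\in\{\mu_b(x,z),\ \mu_b(z,y),\ \mu_b^*(x,z),\ \mu_b^*(z,y)\}
\]
is $o(N^2)$.
\end{itemize}
Then $(G^{\mu_1},\dots,G^{\mu_M})$ converges in $*$-distribution, with respect to $E\circ\tr$, to a $*$-free family $(u_1,\dots,u_M)$ of variables of variance $1$, in which $u_a$ is semicircular for $a\le M_1$ and circular for $a>M_1$.
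\end{thm}

\begin{proof}
Let $\Lambda$ consist of the letters $1,\dots,M$ and a new letter $a^*$ for each $a>M_1$. Put $a^*=a$ for $a\le M_1$. For $a\in[M]$ set $\sigma_a=\mu_a$, $\sigma_{a^*}=\mu_a^*$ and $u_{a^*}=u_a^*$; this is consistent by (i).

Let $\varphi$ be the state of the limit family. The only nonzero free cumulants of this family are $\kappa_2(u_a,u_{a^*})=1$ for $a\in\Lambda$, so its moments are $\varphi(u_{a_1}\cdots u_{a_m})=\#NC_2^w$, where $w=a_1\cdots a_m$; see \cite[Lecture 11]{nica-speicher}. By \eqref{eq:wick} and Lemma \ref{lem:main},
\begin{equation}\label{eq:rate}
0\le E\circ\tr\big(G^{\sigma_{a_1}}\cdots G^{\sigma_{a_m}}\big)-\varphi(u_{a_1}\cdots u_{a_m})\le \#P_2(m)\cdot\varepsilon_N .
\end{equation}

It remains to see that (i) and (ii) give $\varepsilon_N\to0$. Renaming the variables in the definition of $\fj$, we have
\[
\fj(\sigma^*:\tau)=\#\{(x,y,z):\ \sigma(x,y)=\tau(x,z)\},
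\qquad
\fj(\sigma^*:\sigma^*)=\fj(\sigma:\sigma).
\]
So for $a\ne b$ in $[M]$, the numbers
\[
\fj(\mu_a^*:\mu_b),\qquad \fj(\mu_a:\mu_b^*),\qquad \fj(\mu_a^*:\mu_b^*),\qquad \fj(\mu_a:\mu_b)
\]
count the four alternatives in (ii), in that order, and are $o(N^2)$. The only other numbers entering $\varepsilon_N$ are $\fj(\mu_a^*:\mu_a^*)=\fj(\mu_a:\mu_a)$ with $M_1<a\le M$, and these are $o(N^2)$ by (i).
\end{proof}

Inequality \eqref{eq:rate} holds for each $N$ separately. It therefore adds a rate to the following application from \cite[Section 3]{popa}. Let $N=n^2$ and identify $[N]$ with $[n]^2$. The partial transpose and the mixing map are
\[
\Gamma(\alpha,\beta,\gamma,\delta)=(\alpha,\delta,\gamma,\beta),\qquad
R(\alpha,\beta,\gamma,\delta)=(\alpha,\gamma,\beta,\delta).
\]

\begin{cor}
As $n\to\infty$, the $*$-moments of $(G,G^\Gamma,G^R)$ converge, with error $O(1/n)$, to those of a $*$-free family of two semicircular variables and one circular variable, all of variance $1$.
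\end{cor}

\begin{proof}
We have $\Gamma^*=\Gamma$ and $R^*(\alpha,\beta,\gamma,\delta)=(\delta,\beta,\gamma,\alpha)$. The maps $\mathrm{Id},\Gamma,R,R^*$ place $(\gamma,\delta)$ in the positions $(3,4)$, $(3,2)$, $(2,4)$, $(3,1)$ respectively, which are all different. So if $\sigma$ and $\tau^*$ are two different maps from this list, the equation $\sigma(\alpha,\beta,\gamma,\delta)=\tau^*(\alpha',\beta',\gamma,\delta)$ determines $\alpha',\beta'$ and forces two of $\alpha,\beta,\gamma,\delta$ to be equal. Hence $\fj(\sigma:\tau)\le n^3$ and $\varepsilon_N\le 1/n$, and \eqref{eq:rate} applies.
\end{proof}

\section{Remarks}

It is shown in \cite[Remark 4.2]{popa} that condition (ii) is not necessary. In our proof $\fj$ enters only through Case 2 of Lemma \ref{lem:main}, and a sharper estimate in that case gives the exact condition.

Assume only that $\mu_a$ is symmetric for $a\le M_1$, and keep the alphabet $\Lambda$ from the proof of Theorem \ref{thm:main}. For $a,b\in\Lambda$ let $C_{a,b}=E(G^{\sigma_a}G^{\sigma_b})$. Then $C_{a,b}^*=C_{b^*,a^*}$ and
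\[
[C_{a,b}]_{x,z}=N^{-1}\#\{y\in[N]:\ \sigma_a(x,y)=\sigma_b^*(z,y)\}.
\]
Write $\|C\|_2^2=\tr(CC^*)$.

\begin{remark}\label{rem:iff}
The conclusion of Theorem \ref{thm:main} holds if and only if $\|C_{a,b}\|_2\to0$ for all $a,b\in\Lambda$ with $b\ne a^*$.
\end{remark}

\begin{proof}
For sufficiency, it is enough to show that in Case 2 we have $\cV(\pi,w)\le\|C_{a,b}\|_2$, where $a=a_k$ and $b=a_{k+1}$. A simultaneous cyclic rotation of $\pi$ and $w$ does not change $\cV$, so we may move the block $\{k,k+1\}$ to $\{m-1,m\}$. Let $Q_{z,x}$ be $N^{1-m/2}$ times the number of sequences $(i_0,\dots,i_{m-2})$ with $i_0=z$ and $i_{m-2}=x$ that satisfy \eqref{eq:match} for all the other blocks. The left-to-right count shows that each row of the nonnegative matrix $Q$ has sum at most $1$, so $\|Q\|_2\le1$. By the Cauchy--Schwarz inequality,
\[
\cV(\pi,w)=\tr(QC_{a,b})\le\|C_{a,b}\|_2 .
\]

For necessity, let $b\ne a^*$ and $w=abb^*a^*$. The only element of $NC_2^w$ is $\{\{1,4\},\{2,3\}\}$, so the moment \eqref{eq:wick} must tend to $1$. This pairing already contributes $1$, the pairing $\{\{1,2\},\{3,4\}\}$ contributes $\tr(C_{a,b}C_{b^*,a^*})=\|C_{a,b}\|_2^2$, and the third contribution is nonnegative. Hence $\|C_{a,b}\|_2\to0$.
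\end{proof}

This criterion recovers the example of \cite[Remark 4.2]{popa}.

\begin{remark}
Take indices modulo $N$, and let $\mu_1=\mathrm{Id}$ and $\mu_2(x,y)=(x+y,y)$, with $M_1=M_2=1$. Then condition \emph{(ii)} fails, but the conclusion of Theorem \ref{thm:main} holds.
\end{remark}

\begin{proof}
We have $\mu_2^*(x,y)=(x,x+y)$ and $\fj(\mu_1:\mu_2^*)=N^2$, so (ii) fails. Up to adjoints, there are three matrices to check in Remark \ref{rem:iff}. All entries of $C_{1,2^*}$ equal $1/N$. The matrix $C_{1,2}$ has a single nonzero entry, equal to $1$. The matrix $C_{2,2}$ has a single nonzero column, with entries $1/N$. In each case $\|C\|_2^2\le1/N$.
\end{proof}

\end{document}
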